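# Optimal Correlated Equilibria on Parallel Links Are NP-Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that computing a correlated equilibrium of minimum social cost in a symmetric singleton congestion game is strongly NP-hard, even when all cost functions are affine. This proves a conjecture of Zhou, Nguyen and Xu (EC 2022) and answers a question left open by Jiang and Leyton-Brown (2011). There is no FPTAS unless P = NP. In the same games, optimal pure Nash equilibria and optimal coarse correlated equilibria are computable in polynomial time. The proof uses the symmetrized linear programming dual behind the algorithms for coarse equilibria. We construct a game around a prescribed dual solution whose feasibility encodes a biclique problem.

## 1. Introduction

A *symmetric singleton congestion game* has $n$ identical players and a set $R$ of resources, or parallel links. Each player chooses one resource. If $x_r$ players choose $r$, each of them pays $c_r(x_r)$. The game is *affine* if $c_r(x)=a_rx+b_r$ with $a_r,b_r\ge0$. The social cost of the load vector $x$ is
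$$\mathrm{SC}(x)=\sum_r x_rc_r(x_r).$$

A distribution over action profiles is an *$\varepsilon$-correlated equilibrium* ($\varepsilon$-CE) if, for every player and all $r\ne s$,
$$\mathbb E\big[\mathbf 1\{\text{the player uses } r\}\,\big(c_s(x_s+1)-c_r(x_r)\big)\big]\ge-\varepsilon .$$
A CE is a $0$-CE. A *coarse* correlated equilibrium (CCE) only has to deter deviations that ignore the recommendation. An equilibrium is *optimal* if it minimizes expected social cost among equilibria of its kind.

### Previous results

Papadimitriou and Roughgarden [7] showed that optimal CE is NP-hard in general congestion games. There, even an optimal outcome without incentive constraints is hard to find. Singleton games do not have this source of hardness, and the following was known about them.

- Ieong, McGrew, Nudelman, Shoham and Sun [4] compute an optimal pure Nash equilibrium in polynomial time.
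- Jiang and Leyton-Brown [5] compute an optimal CCE of a symmetric singleton game in polynomial time. They note that the complexity of optimal CE in these games is unknown.
- Castiglioni, Celli, Marchesi and Gatti [2] solve the Bayesian version of optimal CCE, called *ex ante* persuasion, for symmetric affine games on arbitrary networks. They also prove that optimal CCE is NP-hard in singleton games with *asymmetric* players.
- Zhou, Nguyen and Xu [8] compute optimal CE, and optimal private signaling schemes, when the number of resources is constant. For many resources, they show that the dual separation problem is NP-hard for arbitrary player-dependent multipliers.

The last result does not imply that optimal CE is hard, because the hard multipliers need not arise from the social cost objective. Indeed, it already holds for identical linear resources, where a balanced assignment is an optimal CE. Zhou, Nguyen and Xu posed the following.

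> **Conjecture** [8, Conjecture 1]. Computing the social-cost-minimizing correlated equilibrium in a symmetric singleton congestion game is NP-hard.

The conjecture allows arbitrary nondecreasing costs. Its authors single out the affine case as particularly intriguing. They also remark that they know of no class of games in which optimal CE is hard while optimal Nash equilibria (in the sense of [4]) and optimal CCE are both easy.

### New result

We prove the conjecture, including the affine case.

**Theorem 1.** Given an affine symmetric singleton congestion game and an integer $K$, it is NP-hard to distinguish between the following cases.

- **Yes:** some CE has expected social cost at most $K$.
- **No:** every $(1/n)$-CE has expected social cost at least $K+1$.

This holds even when $n$, $K$ and all $a_r,b_r$ are positive integers bounded by a fixed polynomial in $|R|$.

**Corollary 2.** For affine symmetric singleton congestion games:

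1. Deciding whether a CE of cost at most $K$ exists is strongly NP-complete.
2. Optimal CE has no FPTAS unless P = NP.
3. Optimal private signaling with the usual *ex interim* obedience constraints is strongly NP-hard, even with one state of nature.

Thus, in the chain $\text{pure NE}\subseteq\text{CE}\subseteq\text{CCE}$, optimization over the two outer sets is easy and optimization over the middle set is hard.

### The idea

The algorithms of [2, 5] symmetrize the dual of the equilibrium linear program. Checking dual feasibility then amounts to minimizing a function of the load vector. For coarse equilibria this function is separable, and [2] minimizes it by min-cost flow.

For CE, the symmetric multipliers are indexed by *pairs* of resources, so the function contains products $x_rx_s$. We choose multipliers for which these products encode a hard graph problem. We then solve for a game in which these multipliers certify a lower bound on the cost exactly when the graph has no biclique. When it has one, we build a CE that beats the bound. As in the hardness proof of [2], this CE uses rare action profiles to deter deviations.

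Hardness of dual separation was also used by Bhaskar, Cheng, Ko and Swamy [1] for public signaling. Their reduction varies the prior, a freedom that is absent here.

## 2. Preliminaries

For $r\ne s$, define
$$G_{rs}(x)=x_r\big(c_s(x_s+1)-c_r(x_r)\big).$$

**Lemma 3 (symmetrization).** The load vector of an $\varepsilon$-CE satisfies $\mathbb E\,G_{rs}\ge-n\varepsilon$ for all $r\neq s$. Conversely, every distribution on load vectors with all $\mathbb E\,G_{rs}\ge0$ is the load distribution of a CE.

*Proof.* For the first claim, sum the constraint for $(r,s)$ over the players. For the second, draw $x$ and assign the players uniformly at random subject to these loads. Each player's constraint for $(r,s)$ then has left side $\mathbb E\,G_{rs}/n$. ∎

### Shifted coordinates

We describe a resource by an integer *base load* $B_r\ge1$, a slope $a_r>0$ and a number $d_r$:
$$c_r(x)=d_r+a_r(x-B_r-1).$$
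Until Section 6 we allow costs to be rational and negative. Put
$$z_r=x_r-B_r,\qquad \mu_r=d_r+a_rB_r .$$
Expanding gives
$$x_rc_r(x_r)=B_r(d_r-a_r)+\mu_rz_r+a_rz_r(z_r-1),\tag{1}$$
$$G_{rs}=B_r(d_s-d_r+a_r)+a_sB_rz_s-(\mu_r-d_s)z_r+a_sz_rz_s-a_rz_r(z_r-1).\tag{2}$$

Suppose that $z_i,z_j$ are $\{0,1\}$-valued random variables with means $p_i,p_j$. Define, and likewise for $j$,
$$m_i=B_i+p_i,\qquad f_i=p_i/m_i,\qquad g_i=a_ip_i,$$
$$\ell_i=d_i+g_i,\qquad h_i=d_i-a_i(1-f_i)(1-p_i).$$
Since $B_i=m_i(1-f_i)$, we have
$$\mathbb E[x_ic_i(x_i)]=m_ih_i,\qquad \mathbb E[x_ic_j(x_j+1)]=m_i(\ell_j-f_ig_j)+a_j\mathbb E[z_iz_j].$$
Therefore
$$\mathbb E\,G_{ij}=a_j\big(\mathbb E[z_iz_j]-D_{ij}\big),\tag{3}$$
where
$$D_{ij}=\frac{m_i}{a_j}\Delta_{ij},\qquad \Delta_{ij}=h_i+f_ig_j-\ell_j .$$

We call $D_{ij}$ the *demand* of $(i,j)$. Deviations from $i$ to $j$ are deterred exactly when $z_i=z_j=1$ with probability at least $D_{ij}$.

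The demand is positive when the point $(f_i,h_i)$ lies above the line $f\mapsto\ell_j-g_jf$. This lets affine costs encode a graph: the resource for an edge will record one endpoint in its point and the other in its line.

## 3. The construction

### The graph problem

We reduce from Balanced Complete Bipartite Subgraph: given a simple bipartite graph $(U,V,F)$ and an integer $k\ge1$, does the graph contain $K_{k,k}$? This problem is NP-complete [3, problem GT24; 6]. We may assume that $k$ is at most the number of vertices.

We may also assume that
$$|U|=|V|=N:=k^2+k .$$
To arrange this, let $M$ be the size of the larger side. Add $M$ vertices to each side, each adjacent to the whole opposite side, and replace $k$ by $k+M$. This preserves the answer, and each side now has at most $2M\le k^2+k$ vertices. Then pad with isolated vertices.

Put $q=k^2$. Identify $U$ and $V$ with disjoint copies of $\{1,\dots,N\}$. The letters $u,u'$ always denote elements of $U$, the letters $v,v'$ elements of $V$, and $e=uv$ an element of $F$.

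The *items* are the elements of $I=U\sqcup F\sqcup V$, and we call $U,F,V$ the three *classes*. The *arcs* are the following ordered pairs of items:
$$(e,u')\ \text{ with } u'\notin e,\qquad (v',e)\ \text{ with } v'\notin e,\qquad\text{all pairs }(v,u).$$
A set $S\subseteq I$ is *complete* if it has $q$ items in each class and every two of its items from different classes are joined by an arc.

**Lemma 4.** A complete set exists if and only if the graph contains $K_{k,k}$.

*Proof.* If $U'\times V'$ is a $K_{k,k}$, then $(U\setminus U')\cup(U'\times V')\cup(V\setminus V')$ is complete. Conversely, the $k^2$ edges in a complete set $S$ all run between $U\setminus S$ and $V\setminus S$, and each of these sets has size $k$. ∎

### Asymptotic notation

The construction uses a large integer $t$. We write $O^*(t^j)$ for a quantity of absolute value at most $N^ct^j$, where $c$ is an absolute constant. We write $X\approx Y$ for $X=Y(1+O^*(1/t))$.

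Each estimate below holds uniformly once $t$ exceeds a fixed power of $N\ge2$, and there are finitely many estimates. We take $t=N^C$ for an absolute constant $C$ large enough for all of them.

### The game

The resources are the items together with a *reservoir* $W=\{w_1,\dots,w_{3q}\}$. The number of players is $n=3q+\sum_rB_r$, so every load vector satisfies
$$\sum_r z_r=3q.\tag{4}$$
Set
$$\pi=t^5-\left(N-\tfrac34\right)t^2 .$$

We now define the cost parameters, a number $p_i$ for each item, and weights $\eta_{ij}$ on ordered pairs of items. The numbers $p_i$ determine $m_i,f_i,g_i,\ell_i,h_i$ and $D_{ij}$ as in Section 2. Each step uses only quantities already defined.

**Step 1: base loads and probabilities.** For all vertices $u,v$ and all edges $e=uv$, set
$$B_u=1,\qquad B_v=t^2,\qquad B_e=t^4+2u-2v,$$
$$f_v=vt^{-3},\qquad f_e=t^{-5}(1-2ut^{-4}),$$
$$H_v=t-vt^{-3}+v^2t^{-7},\qquad H_e=u^2t^{-5}.$$
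For $i\in F\cup V$, put $p_i=B_if_i/(1-f_i)$, so that indeed $f_i=p_i/m_i$. Then $p_v\approx v/t$ and
$$p_e=t^{-1}\big(1-2vt^{-4}+O^*(t^{-5})\big).$$

**Step 2: edge resources.** For $e=uv$, set
$$a_e=\frac{H_v-H_e}{1-f_e(1-p_e)-f_vp_e},\qquad d_e=H_e+a_e(1-f_e)(1-p_e).$$
These definitions give the exact identities
$$h_e=H_e,\qquad \ell_e=H_e+a_e\big(1-f_e(1-p_e)\big)=H_v+f_vg_e.\tag{5}$$
The numerator of $a_e$ is $t(1-vt^{-4}+O^*(t^{-6}))$, and its denominator is $1-vt^{-4}+O^*(t^{-5})$. Hence
$$a_e=t\big(1+O^*(t^{-5})\big),\qquad g_e=1-2vt^{-4}+O^*(t^{-5}),\qquad \mu_e=t^5+O^*(t).\tag{6}$$

**Step 3: resources in $U$.** Set
$$d_u=-ut^4+ut^{-1}-u^2t^{-5},\qquad a_u=\pi-d_u+Nt^2+\sum_{e\not\ni u}B_e,\qquad p_u=\frac{ut^4}{a_u}.$$
Then $a_u\approx t^5$ and $p_u\approx u/t$. Exactly,
$$g_u=ut^4,\qquad \ell_u=ut^{-1}-u^2t^{-5}.\tag{7}$$

**Step 4: weights.** Put $\eta_{ij}=1$ on every arc. For each edge $e=uv$, put
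$$\eta_{ve}=t^{-2}\Big(\mu_e+\sum_{u'\ne u}\frac{\mu_e-d_{u'}}{a_{u'}}-\pi\Big)-(N-1).$$
All other weights are zero. The sum over $u'$ is $O^*(1)$, so (6) gives
$$\eta_{ve}=\tfrac14+O^*(1/t)\in\left(0,\tfrac12\right).\tag{8}$$

**Step 5: resources in $V$.** With sums over $j\in U\cup F$, set
$$M_v=\frac{\pi+\sum_j\eta_{vj}d_j/a_j}{1+\sum_j\eta_{vj}/a_j},$$
$$a_v=\frac{M_v-H_v}{t^2+(1-f_v)(1-p_v)},\qquad d_v=H_v+a_v(1-f_v)(1-p_v).$$
Then $h_v=H_v$ and $\mu_v=M_v$. For $j\in U\cup F$ we have $d_j/a_j=O^*(1)$ and $1/a_j=O^*(1/t)$. So $M_v\approx t^5$ and $a_v\approx t^3$.

**Step 6: the reservoir.** Put $\omega_\sigma=\lfloor2\sigma/3\rfloor$ for $1\le\sigma<3q$, and $\omega_{3q}=2q-\frac12$. This sequence is nondecreasing. Since $\lfloor\sigma^2/3\rfloor-\lfloor(\sigma-1)^2/3\rfloor=\lfloor2\sigma/3\rfloor$,
$$\omega_1+\dots+\omega_s=\begin{cases}\lfloor s^2/3\rfloor,&s<3q,\\ 3q^2-\frac12,&s=3q.\end{cases}\tag{9}$$
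For $w=w_\sigma$, set
$$B_w=2,\qquad d_w=-\pi/3,\qquad a_w=2\pi/3-\omega_\sigma/2 .$$
Then $\mu_w=\pi-\omega_\sigma$.

This completes the construction. Every slope is at least $t/2$, and $n=O^*(t^4)$. Every item satisfies $p_i\ge1/(2t)$ and $p_i=O^*(1/t)$. The other item parameters have the following sizes.

| Class | $a_i$ | $d_i$ | $f_i$ | $g_i$ | $\ell_i$ | $h_i$ |
|---|---|---|---|---|---|---|
| $U$ | $\approx t^5$ | $O^*(t^4)$ | $O^*(t^{-1})$ | $O^*(t^4)$ | $O^*(t^{-1})$ | $\approx-t^5$ |
| $F$ | $\approx t$ | $\approx t$ | $O^*(t^{-5})$ | $\approx1$ | $\approx t$ | $O^*(t^{-5})$ |
| $V$ | $\approx t^3$ | $\approx t^3$ | $O^*(t^{-3})$ | $O^*(t^2)$ | $\approx t^3$ | $\approx t$ |

## 4. The dual certificate

We use the nonnegative multiplier $\eta_{ij}/a_j$ for the constraint $\mathbb E\,G_{ij}\ge0$.

**Lemma 5.** There is an explicitly computable number $C_0=O^*(t^5)$ such that every load vector satisfies
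$$\mathrm{SC}(x)=C_0+Q(x)+\sum_{i,j\in I}\frac{\eta_{ij}}{a_j}G_{ij}(x),\tag{10}$$
where
$$Q(x)=\sum_{r\in R}A_rz_r(z_r-1)+\sum_{\sigma=1}^{3q}\omega_\sigma(1-z_{w_\sigma})-\sum_{i,j\in I}\eta_{ij}z_iz_j$$
and all $A_r\ge t/2$.

*Proof.* Expand $\mathrm{SC}-\sum(\eta_{ij}/a_j)G_{ij}$ using (1) and (2), keeping the terms $z_r(z_r-1)$ intact.

The coefficient of $z_r(z_r-1)$ is $A_r=a_r(1+\sum_j\eta_{rj}/a_j)$ for an item, and $A_r=a_r$ for $r\in W$. The cross terms are $-\sum\eta_{ij}z_iz_j$.

For an item $i$, the coefficient of $z_i$ is
$$\mu_i+\sum_j\eta_{ij}\frac{\mu_i-d_j}{a_j}-\sum_j\eta_{ji}B_j .$$
This equals $\pi$ for every item. For $i=u$, that is the definition of $a_u$. For $i=e=uv$, it is the definition of $\eta_{ve}$. For $i=v$, it is the definition of $M_v=\mu_v$.

The coefficient of $z_{w_\sigma}$ is $\pi-\omega_\sigma$. By (4), the linear terms therefore sum to $3q\pi-\sum_\sigma\omega_\sigma z_{w_\sigma}$. This proves (10) with
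$$C_0=\sum_rB_r(d_r-a_r)-\sum_{i,j}\frac{\eta_{ij}}{a_j}B_i(d_j-d_i+a_i)+3q\pi-\sum_\sigma\omega_\sigma .$$
Each term of this expression is $O^*(t^5)$. ∎

**Lemma 6.** If the graph contains no $K_{k,k}$, then $Q(x)\ge0$ for every load vector $x$.

*Proof.* First suppose that some $z_r\notin\{0,1\}$, and let $Z=\max_r|z_r|\ge1$. All products $z_r(z_r-1)$ are nonnegative, and one of them is at least $Z^2/2$. Indeed, if $Z\ge2$, a coordinate of absolute value $Z$ gives at least $Z(Z-1)$. If $Z=1$, some coordinate equals $-1$ and gives $2$.

The first sum in $Q$ is thus at least $tZ^2/4$. The other two sums are $Z^2\cdot O^*(1)$. Hence $Q(x)>0$.

Now suppose that $z\in\{0,1\}^R$. Let $S=\{i\in I:z_i=1\}$ and $s=|S|$, and let $s_U,s_F,s_V$ be the sizes of the three classes in $S$. By (4), exactly $s$ reservoir resources have $z=0$. In particular $s\le3q$. Since $\omega$ is nondecreasing,
$$Q(x)\ge\omega_1+\dots+\omega_s-\eta(S),\qquad\text{where }\ \eta(S)=\sum_{i,j\in S}\eta_{ij}.$$
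A pair within one class has weight zero, and any other unordered pair has total weight at most one. So
$$\eta(S)\le s_Us_F+s_Fs_V+s_Us_V\le\lfloor s^2/3\rfloor .$$
By (9), this proves the lemma when $s<3q$.

Let $s=3q$. If the three class sizes are not all $q$, then $s_Us_F+s_Fs_V+s_Us_V\le3q^2-1$. If they are all $q$, then Lemma 4 gives two items of $S$ in different classes that are not joined by an arc. By (8), this pair has weight at most $\frac12$. In both cases $\eta(S)\le3q^2-\frac12$, and (9) gives $Q(x)\ge0$. ∎

By (10) and Lemma 3, if the graph has no $K_{k,k}$, then every CE costs at least $C_0$.

## 5. A cheaper equilibrium from a biclique

We first show that the pairs with positive demand are exactly the arcs.

**Lemma 7.** Let $i\neq j$ be items.

1. If $(i,j)$ is an arc, then $D_{ij}\ge t^{-6}/2$ and $D_{ij}=O^*(t^{-2})$.
2. If $(i,j)=(v,e)$ with $v\in e$, then $D_{ij}=0$.
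3. In all other cases, $D_{ij}\le0$.

*Proof.* There are four cases.

*From $e=uv$ to $u'$.* By (5) and (7),
$$\Delta_{eu'}=u^2t^{-5}+u't^{-1}(1-2ut^{-4})-u't^{-1}+u'^2t^{-5}=(u-u')^2t^{-5}.$$
Also $m_e/a_{u'}\approx t^{-1}$. So the demand is zero if $u'=u$, and it is $\approx(u-u')^2t^{-6}$ otherwise.

*From $v'$ to $e=uv$.* By (5) and (6),
$$\begin{aligned}\Delta_{v'e}&=H_{v'}-H_v+(f_{v'}-f_v)g_e\\&=(v'-v)\,t^{-3}\big(-1+(v'+v)t^{-4}+g_e\big)\\&=(v'-v)\,t^{-7}\big(v'-v+O^*(1/t)\big).\end{aligned}$$
Also $m_{v'}/a_e\approx t$. So the demand is zero if $v'=v$, and it is $\approx(v-v')^2t^{-6}$ otherwise.

*From $v$ to $u$.* Here $\Delta_{vu}=H_v+(u\cdot v)\,t-\ell_u\approx(1+u\cdot v)\,t$ and $m_v/a_u\approx t^{-3}$. So $D_{vu}\approx(1+u\cdot v)\,t^{-2}$.

*All remaining pairs.* The table gives:

- $\Delta_{ij}\approx-t^5$ if $i\in U$;
- $\Delta_{ij}\approx-t$ if $i,j\in F$;
- $\Delta_{ij}\approx-t^3$ if $i\in F\cup V$ and $j\in V$.

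These demands are negative. ∎

**Lemma 8.** If the graph contains $K_{k,k}$, there is a distribution on load vectors with
$$\mathbb E\,G_{rs}\ge t^{-8}\ \text{ for all } r\ne s,\qquad \mathbb E\,\mathrm{SC}=C_0-\tfrac12t^{-7}+O^*(t^{-8}).$$

*Proof.* A set $S\subseteq I$ with $|S|\le3q$ defines a load vector as follows. Items in $S$ have $z=1$, and the other items have $z=0$. The resources $w_1,\dots,w_{|S|}$ have $z=0$, and the rest of the reservoir has $z=1$. This satisfies (4), so it suffices to give a distribution on such sets.

Let $S^*$ be a complete set, which exists by Lemma 4. Note that $|S^*|=3q\ge3$. Put
$$\delta=t^{-7},\qquad\gamma=t^{-8},\qquad \bar D_{ij}=\max(D_{ij},D_{ji},0).$$
Assign probabilities as follows.

- The set $S^*$ has probability $\delta$.
- A pair $\{i,j\}\subseteq S^*$ that is joined by an arc has probability $\bar D_{ij}+\gamma-\delta$.
- Every other pair $\{i,j\}\subseteq I$ has probability $\bar D_{ij}+\gamma$.
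- Each singleton $\{i\}$ has the probability that makes $\Pr[i\in S]=p_i$.
- The empty set has the remaining probability.

By Lemma 7, the pair probabilities are nonnegative. The sets of size at least two have total probability $O^*(t^{-2})$. Since $p_i\ge1/(2t)$, the singleton probabilities are nonnegative. The nonempty sets have total probability at most $\sum_ip_i=O^*(1/t)$. So this is a probability distribution, and $\Pr[S=\emptyset]=1-O^*(1/t)\ge\frac12$.

*Constraints between items.* By construction,
$$\mathbb E[z_iz_j]=\bar D_{ij}+\gamma+\delta\cdot\mathbf 1\{i,j\in S^*\text{ and they lie in the same class}\}.$$
So (3) gives $\mathbb E\,G_{ij}\ge a_j\gamma\ge\gamma$.

If $\eta_{ij}>0$, then $i$ and $j$ lie in different classes, and $\bar D_{ij}=D_{ij}$ by Lemma 7. Hence
$$\mathbb E\,G_{ij}=a_j\gamma\qquad\text{whenever }\eta_{ij}>0.\tag{11}$$

*Constraints involving the reservoir.* Suppose that $r$ or $s$ lies in $W$, and put $X=c_s(x_s+1)-c_r(x_r)$. On the whole support, $B_r\le x_r\le2B_r$ and $X=O^*(t^5)$. When $S=\emptyset$ we have $X\ge t^5/4$, for the following reasons.

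- If $s\in W$, then $c_s(x_s+1)=d_s+a_s\approx t^5/3$. Also $c_r(x_r)\le d_r$, and $d_r$ is either negative or $O^*(t^4)$.
- If $r\in W$ and $s\in I$, then $X=d_s+\pi/3\approx t^5/3$.

Therefore $\mathbb E\,G_{rs}\ge B_r\big(t^5/8-O^*(t^4)\big)\ge\gamma$.

*Cost.* We have $\omega_1=0$ and $\omega_2=1$. So $Q=0$ on the empty set, on singletons, and on pairs joined by an arc. Every other pair has probability $\gamma$ and satisfies $0\le Q\le1$. On $S^*$, equation (9) gives
$$Q=\left(3q^2-\tfrac12\right)-3q^2=-\tfrac12 .$$
Thus $\mathbb E\,Q=-\delta/2+O^*(t^{-8})$. By (11), the last sum in (10) has expectation $O^*(t^{-8})$. Taking expectations in (10) completes the proof. ∎

## 6. Proofs of the main results

**Proof of Theorem 1.** It remains to make the coefficients positive integers. Write
$$c_r(x)+t^6=a_rx+b_r,\qquad b_r=t^6+d_r-a_r(B_r+1)\approx t^6 .$$
The reduction outputs the game with the same players and resources and with costs
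$$\hat c_r(x)=\lceil t^{20}a_r\rceil\,x+\lceil t^{20}b_r\rceil .$$
Its threshold is
$$K=\lfloor\hat C-t^{13}/4\rfloor,\qquad\text{where }\ \hat C=t^{20}(C_0+nt^6).$$

The coefficients, $n$ and $K$ are positive integers bounded by a polynomial in $N\le|R|$. They are obtained by formulas of constant nesting depth with polynomially many terms. So they can be computed exactly in polynomial time.

At any load up to $n+1$, rounding changes a cost by at most $n+2$. Since $n=O^*(t^4)$, every load vector satisfies
$$\hat G_{rs}=t^{20}G_{rs}+O^*(t^8),\qquad \widehat{\mathrm{SC}}=t^{20}(\mathrm{SC}+nt^6)+O^*(t^8).\tag{12}$$

Suppose the graph contains $K_{k,k}$. By (12), the distribution of Lemma 8 satisfies
$$\mathbb E\,\hat G_{rs}\ge t^{12}-O^*(t^8)>0\qquad\text{for all } r\ne s.$$
By Lemma 3 it is the load distribution of a CE of the output game. Its cost is $\hat C-t^{13}/2+O^*(t^{12})\le K$.

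Suppose the graph contains no $K_{k,k}$, and take any $(1/n)$-CE of the output game. Lemma 3 gives $\mathbb E\,\hat G_{rs}\ge-1$. By (12), $\mathbb E\,G_{rs}\ge-O^*(t^{-12})$. The multipliers $\eta_{ij}/a_j$ lie in $[0,1]$, so Lemmas 5 and 6 give
$$\mathbb E\,\mathrm{SC}\ge C_0-O^*(t^{-12}).$$
By (12) again, the cost in the output game is at least $\hat C-O^*(t^8)\ge K+1$. ∎

**Proof of Corollary 2.** By Lemma 3, optimal CE is a linear program over distributions on load vectors. It has $|R|(|R|-1)+1$ constraints besides nonnegativity. A basic optimal solution therefore has polynomial support and polynomial bit length, so the decision problem is in NP. Theorem 1 gives strong NP-hardness.

A $(1+\frac1{2K})$-approximation distinguishes the two cases of Theorem 1. Since $K$ is polynomially bounded, an FPTAS would do so in polynomial time.

Finally, with one state of nature, an ex interim obedient private signaling scheme is exactly a CE. ∎

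**Remarks.** The hardness does not depend on how the game or the equilibrium is represented. Since $n$ is polynomially bounded, the cost functions may be given as explicit tables. Since all social costs are polynomially bounded, the expected cost can be estimated to within $1/3$ from polynomially many samples. Hence even sampling from an optimal CE in polynomial time would imply $\mathrm{NP}\subseteq\mathrm{BPP}$.

Theorem 1 does not exclude a PTAS, and it does not cover the subclass in which all $b_r=0$. We leave these two questions open.
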